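\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\newcommand{\bl}{\underline{\lambda}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\title{Slice genus bounds from redotted Webster algebras}
\author{Claude}
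\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We construct Lee deformations and Rasmussen invariants for Webster's link homologies of simply-laced type, using a version of his algebras in which red strands carry dots. Every non-zero sum of minuscule weights gives a concordance homomorphism that bounds the smooth slice genus and is sharp on positive braid knots. This covers all non-trivial irreducible representations of $\mf{sl}_N$ and infinite families in types $D$, $E_6$ and $E_7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lee deformations and the slice genus}
Lee found a deformation of Khovanov homology whose rank depends only on the number of components of a link \cite{Lee}. Rasmussen showed that the degree of the surviving class bounds the smooth slice genus $g_4$, and so obtained a combinatorial proof of the Milnor conjecture \cite{Ras}. Following \cite{Liv,Lew}, a homomorphism $s$ from the smooth concordance group to $\mathbb{R}$ is called a \emph{slice-torus invariant} if $s\leq 2g_4$, with equality on positive torus knots. The work of Lee and Rasmussen has been extended to:
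\begin{itemize}
\item $\mf{sl}_N$ homology, by Gornik, Wu and Lobb \cite{Gor,Wu1,Lobb},
\item $\mf{sl}_N$ homology coloured by exterior powers, by Wu \cite{Wu2}, and
\item general separable potentials for $\mf{sl}_N$, by Lewark and Lobb \cite{LL}.
\end{itemize}
Each extension deforms the potential of a matrix factorization, and each is confined to fundamental representations in type $A$.

\subsection{Motivation from Webster's link homology}
Webster categorified the Reshetikhin--Turaev invariants of all simple Lie algebras \cite{Web}. It is natural to ask whether these homologies also have Lee deformations and bound the slice genus. Cancelling differentials have been predicted on physical grounds for $\mf{so}_N$ by Gukov and Walcher \cite{GW}, and for $E_6$ by Elliot and Gukov \cite{EG}. Webster's construction has no potential to deform, and the functor of a crossing is not given by a cube of resolutions. To our knowledge, no slice genus bound has been extracted from it outside type $A$.

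\subsection{The redotted Webster algebra and Rasmussen invariants}
In this article we answer the question for simply-laced $\mf{g}$ and minuscule colours, and then extend the genus bounds to sums of minuscule weights. We construct:
\begin{itemize}
\item a spectral sequence from the Webster homology of a link to a space whose dimension is the product of the dimensions of the colours (Theorem~\ref{thm:lee}),
\item a spectral sequence from reduced homology to a line (Theorem~\ref{thm:reduced}), and
\item a slice-torus invariant $s_\lambda$ for each non-zero sum $\lambda$ of minuscule weights (Theorem~\ref{thm:s}).
\end{itemize}
The weights covered are all non-zero dominant weights of $\mf{sl}_N$, the sums of vector and half-spin weights in type $D$, the sums of the two $27$-dimensional weights of $E_6$, and the multiples of the $56$-dimensional weight of $E_7$.

The role of the potential is played by a central element $c$, a weighted sum of the dots on black strands. Imposing $c=0$ in the derived sense produces a link homology over a polynomial ring $\kk[a]$. The problem is to show that the underlying categories become semisimple when $a$ is inverted. The difficulty is that $c$ acts by zero on every standard module, so it cannot tell them apart.

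We resolve this with the idea behind the categorical symmetric Howe duality of Khovanov, Lauda, Sussan and Yonezawa \cite{KLSY}, which builds on \cite{KS}: red strands are allowed to carry dots. There the dots are used to move a braid group action from the derived category to the homotopy category. Here they separate the eigenvalues of $c$. Once the red dots are switched on, $c$ acts on the standard modules by distinct linear forms, and this forces the vanishing we need (Proposition~\ref{prop:orth}). The rest of the argument follows Rasmussen's outline. It does not require cobordism maps to be independent of choices.

\subsection{Connections with Koszul duality and link splitting}
Deformations of Webster algebras by red dots appear in all types in \cite{MW,Web2}. We give a direct proof of the flatness statement we use. The operator $a$ is a cohomology operator in the sense of Gulliksen \cite{Gul}, and the principle that central elements of degree two are Koszul dual to deformation parameters is developed in \cite{BLPPW}. Red dots are analogous to the link-splitting parameters of \cite{BS,CK}. For ordinary Khovanov homology, Sano has recently studied those parameters in connection with Koszul duality and concordance \cite{Sano}.

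\subsection{Towards the remaining weights}
Our methods do not reach non-simply-laced types, or weights that are not sums of minuscule weights. In particular they say nothing about $E_8$. In the first case we lose the invariance of the KLR relations under translation of dots, and in the second we lose the biadjointness of cups and caps. We also do not determine which of the $s_\lambda$ differ from one another or from known invariants.

\section{Webster algebras and tangle functors}\label{sec:webster}
This section collects the results of \cite{Web} that we use.

\subsection{Definition}
Let $\kk$ be a field of characteristic zero and $\mf{g}$ a simple simply-laced Lie algebra with simple roots $\alpha_i$, $i\in I$. Let $R(\beta)$ be the KLR algebra, where $Q_{ij}(u,v)=\pm(u-v)$ if $i,j$ are adjacent and $Q_{ij}=1$ for all other $i\neq j$. Its relations are preserved when the same scalar is added to every dot.

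For a minuscule weight $\lambda$ put
\[
\lambda^i=\langle\lambda,\alpha_i^\vee\rangle\in\{0,1\},\qquad \lambda^*=-w_0\lambda,\qquad d(\lambda)=2\langle\lambda,\rho^\vee\rangle .
\]
Every weight $\omega$ of $V(\lambda)$ is extremal. Hence the cyclotomic quotient of $R(\lambda-\omega)$ by the elements $x_1^{\lambda^{i_1}}e(\mathbf{i})$ is a matrix algebra over $\kk$. Let $M(\omega)$ be its simple module.

Let $\bl=(\lambda_1,\dots,\lambda_\ell)$ be a sequence of minuscule weights. The algebra $T=T^{\bl}$ of \cite[\S4]{Web} is spanned by diagrams with $\ell$ non-crossing red strands labelled $\lambda_1,\dots,\lambda_\ell$ and any number of black strands, which are labelled by $I$ and may carry dots. Black strands obey the KLR relations. Dots slide through red strands, and so do black crossings, up to a constant correction term. A diagram in which a black strand passes to the left of all red strands is zero. Finally,
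\begin{equation}\label{eq:bigon}
\text{(bigon of a black strand $i$ with the $j$-th red strand)}\;=\;x^{\lambda_j^i},
\end{equation}
where $x$ is the dot on the black strand.

The algebra $T$ is finite dimensional and graded, with dots of degree $2$. We use the grading only to see that certain elements are nilpotent and in Proposition~\ref{prop:flat}. Elsewhere modules are ungraded, and degree means cohomological degree. The block without black strands is $\kk$, and we call it the \emph{top block}.

\subsection{Standard modules}
For $\beta=(\beta_1,\dots,\beta_\ell)$, let $e_\beta$ be the sum of the straight-line diagrams in which the black strands following the $j$-th red strand, up to the next one, have total weight $\beta_j$. Write $\gamma>\beta$ if $\gamma\neq\beta$, the total weights agree, and each partial sum $\sum_{r\leq j}(\gamma_r-\beta_r)$ is a non-negative combination of simple roots.

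A \emph{weight tuple} $\mu=(\mu_1,\dots,\mu_\ell)$ is a choice of a weight $\mu_j$ of each $V(\lambda_j)$. Put $\beta_j=\lambda_j-\mu_j$ and $M(\mu)=M(\mu_1)\boxtimes\dots\boxtimes M(\mu_\ell)$. The \emph{standard module} $\Delta_\mu$ is the largest quotient of
\[
Te_\beta\otimes_{R(\beta_1)\otimes\dots\otimes R(\beta_\ell)}M(\mu)
\]
that is killed by $e_\gamma$ for all $\gamma>\beta$.

\begin{theorem}[{\cite[\S\S4--5]{Web}}]\label{thm:std}\hfill
\begin{enumerate}
\item The algebra $T$ is split quasi-hereditary with standard modules $\Delta_\mu$, and has a duality fixing the simple modules. In particular it has finite global dimension, $\Ext_T^*(\Delta_\mu,\Delta_\mu)=\kk$, and $\dim T=\sum_\mu(\dim\Delta_\mu)^2$.
\item The complexified Grothendieck group is $V(\lambda_1)\otimes\dots\otimes V(\lambda_\ell)$, and $[\Delta_\mu]$ is a pure tensor of vectors of weights $\mu_1,\dots,\mu_\ell$.
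\item Placing diagrams side by side induces an exact standardization functor $\St$ from $T^{\bl'}\otimes T^{\bl''}$-modules to $T^{(\bl',\bl'')}$-modules. It satisfies $\St(\Delta_{\mu'}\boxtimes\Delta_{\mu''})\cong\Delta_{(\mu',\mu'')}$.
\end{enumerate}
\end{theorem}

An \emph{arrangement} for $\mu$ is a word containing red letters $r_1,\dots,r_\ell$ in this order and, for each $j$, exactly $\operatorname{ht}(\beta_j)$ black letters $j$, all to the right of $r_j$. Let $n_\mu$ be the number of arrangements.

\begin{lemma}\label{lem:span}
We have $\dim\Delta_\mu\leq n_\mu\dim M(\mu)$.
\end{lemma}

\begin{proof}
The space $Te_\beta$ is spanned by reduced diagrams with dots at the bottom, and we may choose one reduced expression for each permutation. Suppose that a black strand of the $j$-th group ends to the left of the $j$-th red strand, and take the leftmost such strand of that group. It crosses all strands of the group to its left, so we may choose an expression that begins by moving it across them and across the red strand. This diagram is zero or factors through $e_\gamma$ with $\gamma>\beta$. Each remaining permutation is a permutation within the groups followed by the shuffle given by an arrangement.
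\end{proof}

\subsection{Tangle functors}
Webster defines a bimodule $\mf{B}_j$ spanned by diagrams in which the red strands $j$ and $j+1$ cross once. He also defines a bimodule $\mf{K}_j$ spanned by diagrams in which new red strands $\lambda,\lambda^*$, in positions $j,j+1$, emerge together with some black strands from a vertex. The vertex is labelled by a vector in the simple $T^{(\lambda,\lambda^*)}$-module $L$ that categorifies the invariant vector. Let $\BB_j$ and $\KK_j$ be the derived tensor products with these bimodules. Superscripts $\mathrm{L}$ and $\mathrm{R}$ denote left and right adjoints.

\begin{theorem}[{\cite[\S\S6--8]{Web}}]\label{thm:tangle}
Let $d=d(\lambda)$ and $\EE_j=\KK_j^{\mathrm L}[-d]$.
\begin{enumerate}
\item The functor $\BB_j$ is an equivalence. It is the identity on the top block, and on Grothendieck groups it exchanges the factors $j$ and $j+1$, up to sign. The $\BB_j$ satisfy the braid relations, and both sides of each relation are given by an ordinary bimodule.
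\item The functor $\KK_j$ is exact, and $\KK_1\cong\St(L\boxtimes-)$.
\item Cups and caps are biadjoint up to shift: $\EE_j\cong\KK_j^{\mathrm R}[d]$.
\item There are isomorphisms
\begin{gather*}
\EE_{j\pm1}\KK_j\cong\Id,\qquad \BB_j\KK_j\cong\KK_j[d],\\
\BB_j\BB_{j+1}\KK_j\cong\KK_{j+1},\qquad \BB_{j+1}\BB_j\KK_{j+1}\cong\KK_j ,
\end{gather*}
and a cup commutes with any distant crossing, cup or cap.
\end{enumerate}
\end{theorem}

We have placed the shifts symmetrically between the two adjoints and omitted internal grading shifts. Part (3) also follows from (4) and Webster's identification of the full twist with the Serre functor.

A \emph{coloured tangle} is an oriented tangle in which each component has a colour $p$, and each colour has a minuscule weight $\lambda_p$. Different colours may have the same weight. Upward strands are labelled $\lambda_p$ and downward strands $\lambda_p^*$. Put $d_p=d(\lambda_p)$.

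We fix the chirality convention so that the positive crossing of two upward strands is sent to $\BB_j^{-1}$. For a diagram $D$, let $w_p(D)$ be the sum of the signs of the crossings in which both strands have colour $p$. Let $Z(D)$ be the composite of the functors $\BB_j^{\pm1},\KK_j,\EE_j$ read off from $D$, shifted by $[-\sum_p d_pw_p(D)]$. The crossing in $\BB_j\KK_j$ joins oppositely oriented strands and so is positive. Thus the shift cancels the effect of a curl.

The relations in (1) and (4), together with their adjoints, give all the moves of Turaev's presentation of the tangle category \cite{Tur}. Hence $Z(D)$ is an invariant of coloured tangles. For a link it is a complex of vector spaces, whose cohomology is \emph{Webster homology}.

\section{Redotted Webster algebra for simply-laced $\mf{g}$}

\subsection{The definition of $\widehat{T}$}
\begin{definition}
The \emph{redotted Webster algebra} $\widehat{T}^{\bl}$ is the $\kk[y_1,\dots,y_\ell]$-algebra with the presentation of $T^{\bl}$, except that the right side of \eqref{eq:bigon} is replaced by $(x-y_j)^{\lambda_j^i}$. We regard $y_j$ as a dot of degree $2$ on the $j$-th red strand.
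\end{definition}

For $\mf{g}=\mf{sl}_2$ this is the sum over $n$ of the cyclotomic algebras $\overline{W}((1^\ell),n)$ of \cite{KLSY}.

Fix once and for all an additive map $\kappa$ from the root lattice to $\kk$ such that $\kappa(\omega-\omega')\neq0$ whenever $\omega\neq\omega'$ are weights of the same minuscule representation. A generic $\kappa$ has this property. Let $c$ be the element that places a dot on each black strand in turn, with coefficient $\kappa(\alpha_i)$ on a strand labelled $i$. It is a symmetric polynomial in the dots of each label, so it is central in $\widehat{T}$ and in $T$. Since it has positive degree, it is nilpotent in $T$, and so it kills all simple and all standard $T$-modules.

By the choice of $\kappa$ there are distinct $h_1,\dots,h_\ell\in\kk$ such that the numbers
\[
m_\mu=\sum_{j}h_j\,\kappa(\lambda_j-\mu_j)
\]
are distinct for distinct weight tuples $\mu$. Let $T_t$ be the graded $\kk[t]$-algebra obtained from $\widehat{T}$ by setting $y_j=h_jt$. Then $T_t/tT_t=T$.

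\subsection{Generic representations and flatness}
Let $K=\kk(t)$.

\begin{lemma}\label{lem:generic}
For each $\mu$ there is an absolutely simple $T_t\otimes_{\kk[t]}K$-module $N_\mu$ of dimension $n_\mu\dim M(\mu)$ on which $c$ acts by $m_\mu t$. It is killed by $e_\gamma$ for $\gamma>\beta$. The space $e_\beta N_\mu$ is $M(\mu)\otimes K$, with the dots of the $j$-th factor translated by $y_j$.
\end{lemma}

\begin{proof}
Let $M$ be the translated module in the statement and $N$ the KLR module induced from it. On $M(\mu_j)$ the weighted sum of dots acts by zero, so $c$ acts on $N$ by $\sum_j\kappa(\beta_j)y_j=m_\mu t$.

Decompose $N$ into generalized eigenspaces for the dots. Say that a strand has \emph{type} $j$ if its dot has eigenvalue $y_j$. The weakly increasing word of types has eigenspace $M$. Two adjacent strands of different types are exchanged by the usual KLR intertwiner. Its square is $1$ or $\pm(x_r-x_{r+1})$, so it is invertible on the eigenspace. Hence every word of types has an eigenspace isomorphic to $M$. By the cyclotomic relation in $M(\mu_j)$, if the leftmost strand of type $j$ has label $i$ and dot $x$, then
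\begin{equation}\label{eq:cyc}
(x-y_j)^{\lambda_j^i}=0 .
\end{equation}

Attach the space $e(\mathbf{i})N$ to each straight-line diagram with black labels $\mathbf{i}$. Let dots and black crossings act as on $N$. Let a black strand act by the identity when it crosses the $j$-th red strand to the right, and by $(x-y_j)^{\lambda_j^i}$ when it crosses to the left. This is the rule that defines the polynomial representations in \cite{Web,KLSY}. All relations except the cyclotomic one follow from the KLR relations.

Let $N_\mu$ be the sum of the eigenspaces in which each strand of type $j$ lies to the right of the $j$-th red strand. These eigenspaces are indexed by arrangements. Only a leftward crossing could fail to preserve $N_\mu$, namely when a strand of type $j$ crosses the $j$-th red strand. That strand is then the leftmost one of type $j$, so the crossing acts by zero by \eqref{eq:cyc}. No black strand lies to the left of the first red strand, so $N_\mu$ is a module over $T_t\otimes K$. The black strands to the left of the $(j+1)$-st red strand have types at most $j$, which gives the assertions about $e_\gamma$ and $e_\beta$.

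Any arrangement can be sorted into $r_1\,1\cdots1\,r_2\,2\cdots2\cdots$ by two kinds of moves. One exchanges adjacent black strands of different types. The other moves a black strand of type $j'$ across a red strand $r_j$ with $j>j'$. Both act invertibly on eigenspaces. So any non-zero submodule meets $M$, and $M$ generates $N_\mu$. Since $M$ is absolutely simple over $\bigotimes_jR(\beta_j)\otimes K$, the module $N_\mu$ is absolutely simple.
\end{proof}

\begin{proposition}\label{prop:flat}
The algebra $T_t$ is free over $\kk[t]$. For each $\mu$ there is a $T_t$-module $\hD_\mu$, free of finite rank over $\kk[t]$, such that $\hD_\mu/t\hD_\mu\cong\Delta_\mu$ and $c$ acts on $\hD_\mu$ by $m_\mu t$.
\end{proposition}

\begin{proof}
The graded module $T_t$ is bounded below, so by Nakayama's lemma it is generated over $\kk[t]$ by $\dim T$ elements. The $N_\mu$ are pairwise non-isomorphic because the $m_\mu$ are distinct. The density theorem, Lemma~\ref{lem:span} and Theorem~\ref{thm:std} give
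\[
\dim T\;\geq\;\dim_K(T_t\otimes K)\;\geq\;\sum_\mu(\dim N_\mu)^2\;\geq\;\sum_\mu(\dim\Delta_\mu)^2\;=\;\dim T .
\]
Thus $T_t$ is free and $\dim N_\mu=\dim\Delta_\mu$.

Let $\hD_\mu\subset N_\mu$ be the $T_t$-submodule generated by $M(\mu)\otimes\kk[t]$. It is finitely generated and torsion-free over $\kk[t]$, and it spans $N_\mu$. So it is free of rank $\dim\Delta_\mu$. Its reduction modulo $t$ is generated by the image of $M(\mu)$ and is killed by $e_\gamma$ for $\gamma>\beta$. It is therefore a quotient of $\Delta_\mu$ of the same dimension.
\end{proof}

\section{Bimodules over $\kk[c]$}

\subsection{The $2$-category $\Bim$}
Regard each $T^{\bl}$ as an algebra over $S=\kk[c]$. This includes $T^{\emptyset}=\kk$, where $c$ acts by zero.

\begin{definition}
The objects of $\Bim$ are the algebras $T^{\bl}$ and their blocks. The category $\Bim(T,T')$ is the derived category of dg modules over $T'\Lot_ST^{\op}$ with finite-dimensional total cohomology. Composition is the derived tensor product.
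\end{definition}

This is part of the Morita bicategory of dg algebras over $S$; see \cite{Toe}. Our algebras have finite global dimension, so every $1$-morphism is perfect on each side. Hence composition preserves finite dimensionality, and every $1$-morphism has both adjoints. Forgetting $S$ gives the \emph{underlying functor} between bounded derived categories. This operation commutes with composition and adjoints, and it detects invertibility of $2$-morphisms.

\begin{lemma}\label{lem:heart}
Let $X,Y\in\Bim(T,T')$ have isomorphic underlying functors, and suppose that $X$ has cohomology in a single degree. Then $X\cong Y$.
\end{lemma}

\begin{proof}
Evaluating the functors on $T$ and its endomorphisms shows that $H^*(X)\cong H^*(Y)$ as bimodules. The dg algebra $T'\Lot_ST^{\op}$ lies in non-positive degrees and has $H^0=T'\otimes_ST^{\op}$. A dg module over it with cohomology in one degree is determined by that cohomology as an $H^0$-module.
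\end{proof}

\begin{proposition}\label{prop:lift}
The functors $\BB_j$, $\KK_j$ and $\EE_j$ lift to $\Bim$, and the isomorphisms of Theorem~\ref{thm:tangle} hold there. Consequently $Z(D)$ is a $1$-morphism of $\Bim$ whose isomorphism class is an invariant of coloured tangles.
\end{proposition}

\begin{proof}
The element $c$ commutes with every crossing, so its left and right actions on $\mf{B}_j$ agree. On $\mf{K}_j$ they differ by the action of $c$ on the simple module $L$, which is zero. Thus both bimodules are $1$-morphisms of $\Bim$. The adjoint of $\BB_j$ is inverse to it, since this is true of the underlying functors. Put $\EE_j=\KK_j^{\mathrm L}[-d]$. As $\KK_j$ is exact, $\mf{K}_j$ is projective over the smaller algebra, so $\KK_j^{\mathrm L}$ is an ordinary bimodule.

Each isomorphism in Theorem~\ref{thm:tangle} has one side with cohomology in a single degree. For a distant commutation, take the side on which the exact functor $\KK_j$ is applied last. In the other cases this is visible in the statement. So Lemma~\ref{lem:heart} lifts all these isomorphisms. The remaining tangle moves follow by taking adjoints and inverses.
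\end{proof}

\subsection{The operator $a$}
Write $\mathcal{C}(T)=\Bim(\kk,T)$. Using the Koszul resolution of $\kk$ over $S$, this is the derived category of dg modules with finite-dimensional cohomology over
\[
A=T\otimes\textstyle\bigwedge[\varepsilon],\qquad \deg\varepsilon=-1,\qquad d\varepsilon=c .
\]
Any finite-dimensional $T$-module killed by $c$ is an object of $\mathcal{C}(T)$, with $\varepsilon$ acting by zero. For $M,N\in\mathcal{C}(T)$ put $\Hom^*(M,N)=\bigoplus_i\Hom(M,N[i])$. This is bounded below.

The monoidal category $\mathcal{C}(\kk)$ has unit $\kk$, and $\Hom^*(\kk,\kk)=\kk[a]$ with $\deg a=2$. By Koszul duality each of its objects is a finite direct sum of shifts of $\kk$ and of cones of powers of $a$. It acts on $\mathcal{C}(T)$ from the right. Therefore each $\Hom^*(M,N)$ is a $\kk[a]$-module, composition is $\kk[a]$-bilinear, and all $1$-morphisms of $\Bim$ act $\kk[a]$-linearly.

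Compose $M$ with the triangle $\kk[1]\to\bigwedge[\varepsilon]\to\kk\xrightarrow{a}\kk[2]$. The middle term becomes $A\otimes_TM$, so there is a long exact sequence
\begin{equation}\label{eq:gysin}
\cdots\to\Hom^{i-2}(M,N)\xrightarrow{a}\Hom^i(M,N)\to\Ext^i_T(M,N)\to\Hom^{i-1}(M,N)\xrightarrow{a}\cdots .
\end{equation}
It follows that $\Hom^*(M,N)$ is finitely generated over $\kk[a]$. Together with Theorem~\ref{thm:std}(1), it also gives
\begin{equation}\label{eq:end}
\Hom^*(\Delta_\mu,\Delta_\mu)=\kk[a].
\end{equation}

\section{Inverting $a$}

\subsection{Orthogonality of standard modules}
The next result is where the red dots enter.

\begin{proposition}\label{prop:orth}
If $\mu\neq\nu$, then $\Hom^*(\Delta_\mu,\Delta_\nu)$ is finite dimensional. In particular, $a$ acts nilpotently on it.
\end{proposition}

\begin{proof}
Since $T_t$ is free over $\kk[t]$, the dg algebra
\[
\widetilde{A}=T_t\otimes\textstyle\bigwedge[\tau,\varepsilon],\qquad d\tau=t,\qquad d\varepsilon=c,
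\]
maps quasi-isomorphically to $A$ by killing $t$ and $\tau$. Put $\eta=\varepsilon-m_\mu\tau$ and $\eta'=\varepsilon-m_\nu\tau$. As $m_\mu\neq m_\nu$, we have $\widetilde{A}=T_t\otimes\bigwedge[\eta,\eta']$. Let $A'=T_t\otimes\bigwedge[\eta]$.

The element $d\eta=c-m_\mu t$ kills $\hD_\mu$, so $\hD_\mu$ is an $A'$-module with $\eta$ acting by zero. The induced module $\widetilde{A}\otimes_{A'}\hD_\mu$ is the two-term complex on $\hD_\mu$ with differential $d\eta'=(m_\mu-m_\nu)t$. By Proposition~\ref{prop:flat}, it maps quasi-isomorphically to $\Delta_\mu$. As $\widetilde{A}$ is free over $A'$, adjunction gives
\[
\Hom^i(\Delta_\mu,\Delta_\nu)\cong\Ext^i_{A'}(\hD_\mu,\Delta_\nu).
\]

On $\hD_\nu$ the element $d\eta$ acts by $(m_\nu-m_\mu)t$. So $\Delta_\nu$ is quasi-isomorphic as an $A'$-module to
\[
A'\otimes_{T_t}\hD_\nu\cong\Hom_{T_t}(A',\hD_\nu)[1].
\]
A second adjunction gives
\[
\Hom^i(\Delta_\mu,\Delta_\nu)\cong\Ext^{i+1}_{T_t}(\hD_\mu,\hD_\nu).
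\]

The central element $c$ acts on the right side both by $m_\mu t$ and by $m_\nu t$, so $t$ acts by zero. The long exact sequence of $0\to\hD_\nu\xrightarrow{t}\hD_\nu\to\Delta_\nu\to0$ then embeds it in
\[
\Ext^{i+1}_{T_t}(\hD_\mu,\Delta_\nu)=\Ext^{i+1}_T(\Delta_\mu,\Delta_\nu).
\]
The sum of these groups is finite dimensional, because $T$ has finite global dimension.
\end{proof}

\subsection{Matrices}
Let $F=\kk[a,a^{-1}]$. Graded $F$-modules are free, and we call one of rank one a \emph{line}. For $M\in\mathcal{C}(T)$ and $X\in\Bim(T,T')$ define
\[
M_\mu=\Hom^*(\Delta_\mu,M)[a^{-1}],\qquad X_{\nu\mu}=(X\Delta_\mu)_\nu .
\]

\begin{proposition}\label{prop:matrix}\hfill
\begin{enumerate}
\item Composition gives isomorphisms $\bigoplus_\mu X_{\nu\mu}\otimes_FM_\mu\cong(XM)_\nu$. Thus $X\mapsto(X_{\nu\mu})$ is a $2$-functor from $\Bim$ to matrices of graded $F$-modules.
\item The even rank minus the odd rank of $M_\mu$ is the coefficient of $[\Delta_\mu]$ in the class of $M$ in the Grothendieck group of $T$.
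\end{enumerate}
\end{proposition}

\begin{proof}
By truncation, $\mathcal{C}(T)$ is generated as a triangulated category by the simple $T$-modules. The standard modules are killed by $c$ and are unitriangular with respect to the simple ones, so they also generate. By \eqref{eq:end} and Proposition~\ref{prop:orth}, $(\Delta_\nu)_\mu$ is $F$ if $\mu=\nu$ and is zero otherwise. So both statements hold for standard $M$. Both pass to shifts and cones, the first by the five lemma and the second by additivity. The isomorphism in (1) is natural in $X$ and $M$ and is compatible with composition, which gives the $2$-functor.
\end{proof}

\subsection{Crossings, cups and caps}
\begin{proposition}\label{prop:entries}
Every entry of $\BB_j^{\pm1}$, $\KK_j$ and $\EE_j$ is zero or a line.
\begin{enumerate}
\item $(\BB_j^{\pm1})_{\nu\mu}\neq0$ exactly when $\nu$ is obtained from $\mu$ by exchanging the entries $j$ and $j+1$.
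\item $(\KK_j)_{\nu\mu}\neq0$ exactly when $\nu$ is obtained from $\mu$ by inserting a pair $(\omega,-\omega)$ in positions $j,j+1$. The same condition describes when $(\EE_j)_{\mu\nu}\neq0$.
\item The units and counits of both adjunctions between $\KK_j$ and $\EE_j$ have non-zero components on $(\EE_j)_{\mu\nu}\otimes(\KK_j)_{\nu\mu}$, or on the product in the other order, for every pair $\mu,\nu$ as in \textup{(2)}.
\end{enumerate}
\end{proposition}

\begin{proof}
The ranks of the entries of $\BB_j$ and $\BB_j^{-1}$ form mutually inverse matrices of non-negative integers. They are therefore permutation matrices. Proposition~\ref{prop:matrix}(2) and Theorem~\ref{thm:tangle}(1) identify the permutation, proving (1).

Fix $\mu$. The exact functor $G=\St(-\boxtimes\Delta_\mu)$ is given by a bimodule on which the two actions of $c$ agree, since $c$ kills $\Delta_\mu$. So it lies in $\Bim$. It sends $\Delta_\xi$ to $\Delta_{(\xi,\mu)}$, and $GL\cong\KK_1\Delta_\mu$ because both are the ordinary module $\St(L\boxtimes\Delta_\mu)$. By Proposition~\ref{prop:matrix}(1), the entry $(\KK_1)_{\nu\mu}$ is $L_\xi$ if $\nu=(\xi,\mu)$ and is zero otherwise. As $L$ has weight zero, only $\xi=(\omega,-\omega)$ can occur.

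By Theorem~\ref{thm:tangle}(4), $\KK_j$ is $\KK_1$ followed by crossings. So by (1) its entries are shifts of the $L_{(\omega,-\omega)}$, in the positions listed in (2). A $2$-functor preserves adjunctions. Hence the matrix of $\EE_j$ is, up to shift, the transposed dual of the matrix of $\KK_j$. The units and counits are the coevaluation and evaluation maps of the entries, up to isomorphism.

Finally, apply $\EE_2\KK_1\cong\Id$ to a single strand labelled $\lambda$. Its $(\omega,\omega)$ entry shows that $L_{(\omega,-\omega)}\otimes_F(L'_{(-\omega,\omega)})^\vee$ is a line, where $L'$ is the analogue of $L$ for $(\lambda^*,\lambda)$. Both factors are then lines. This proves (2) and (3).
\end{proof}

\section{Cobordism maps}

\subsection{States}
A \emph{state} of a coloured tangle assigns to each component of colour $p$ a weight $\omega$ of $V(\lambda_p)$. It determines a weight tuple at each generic height of a diagram, with $\omega$ on upward strands and $-\omega$ on downward strands.

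\begin{proposition}\label{prop:states}
The entry $Z(D)_{\nu\mu}$ is a direct sum of lines, one for each state with bottom tuple $\mu$ and top tuple $\nu$.
\end{proposition}

\begin{proof}
Expand the matrix product in Proposition~\ref{prop:matrix}(1). By Proposition~\ref{prop:entries}, a term is a line if its sequence of weight tuples comes from a state, and is zero otherwise.
\end{proof}

\subsection{Births, deaths and saddles}
Let $\Sigma$ be a smooth oriented coloured cobordism between coloured tangles, which is a product near the endpoints. Choose a decomposition of $\Sigma$ into isotopy moves, births, deaths and saddles \cite{CS}. Let $e_p$ be the number of saddles of colour $p$ minus the number of births and deaths of colour $p$. A \emph{state} of $\Sigma$ assigns a weight of $V(\lambda_p)$ to each component of colour $p$.

\begin{proposition}\label{prop:cob}
If $\Sigma$ goes from $D_0$ to $D_1$, there is a $2$-morphism
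\[
\phi\colon Z(D_0)\to Z(D_1)\Big[\sum_pd_pe_p\Big]
\]
with the following property. If states of $D_0$ and $D_1$ extend to exactly one state of $\Sigma$, then the component of $\phi$ between their lines is an isomorphism.
\end{proposition}

\begin{proof}
For an isotopy move use the isomorphism from Proposition~\ref{prop:lift}. For the other moves use the adjunctions coming from $\KK^{\mathrm L}=\EE[d]$ and $\KK^{\mathrm R}\cong\EE[-d]$:
\begin{align*}
\text{birth and death:}&\quad \Id\to\EE\KK[-d],\qquad \EE\KK\to\Id[-d],\\
\text{saddles:}&\quad \Id\to\KK\EE[d],\qquad\ \ \, \KK\EE\to\Id[d].
\end{align*}
These moves do not change any $w_p$. Let $\phi$ be the composite, which has the stated degree.

We claim that the component of an elementary map between two lines is an isomorphism if the two states extend over the elementary cobordism, and is zero otherwise. The map changes only some consecutive slices of the diagram, so it preserves the weight tuples outside them. In an isotopy move neither side contains a closed component. Each entry of either side is then zero or a single line, and the map is an isomorphism on entries. For births, deaths and saddles the claim is Proposition~\ref{prop:entries}(3).

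It follows that a component of $\phi$ is a sum of isomorphisms of lines, with one term for each state of $\Sigma$ extending the given states.
\end{proof}

\section{Main Theorems}
We can now state our results. All the invariants below are defined for the fixed choice of $\kappa$.

For $Z\in\mathcal{C}(\kk)$, the sequence \eqref{eq:gysin} with $M=\kk$ and $N=Z$ is an exact couple. Its spectral sequence has $E_1=H^*(Z)$ and differentials $d_r$ of degree $1-2r$. It stabilizes after finitely many pages, and $\dim E_\infty$ is the rank of $\Hom^*(\kk,Z)$ over $\kk[a]$.

\begin{theorem}\label{thm:lee}
Let $\mathcal{L}$ be an oriented link whose components are coloured by minuscule weights $\lambda_1,\dots,\lambda_r$. There is a spectral sequence, each page of which is a link invariant, from the Webster homology of $\mathcal{L}$ to a vector space of dimension $\prod_p\dim V(\lambda_p)$.
\end{theorem}

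\begin{proof}
Apply the preceding remark to $Z(\mathcal{L})$. Invariance follows from Proposition~\ref{prop:lift}. By Proposition~\ref{prop:states}, the rank is the number of states.
\end{proof}

\begin{definition}
Let $\lambda=\lambda_1+\dots+\lambda_n$ with $n\geq1$ and each $\lambda_p$ minuscule. Put $d_\lambda=\sum_pd_p=2\langle\lambda,\rho^\vee\rangle$. Cut a knot $\mathcal{K}$ open to obtain a long knot, and take $n$ parallel copies with colours $1,\dots,n$. Let $Z_\lambda(\mathcal{K})\in\mathcal{C}(\kk)$ be the restriction of the invariant of this tangle to the top block.
\end{definition}

Changing the framing of the cable or the order of the colours composes the tangle with braids at its ends. These braids involve only crossings between different colours, and they act as the identity on the top block. So $Z_\lambda(\mathcal{K})$ is a knot invariant. Composing long knots gives
\begin{equation}\label{eq:sum}
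Z_\lambda(\mathcal{K}\#\mathcal{K}')\cong Z_\lambda(\mathcal{K})\circ Z_\lambda(\mathcal{K}').
\end{equation}

\begin{remark}
For $n=1$, the cohomology of $Z_\lambda(\mathcal{K})$ is reduced Webster homology. In general the top weight space of $\bigotimes_pV(\lambda_p)$ lies in the summand $V(\lambda)$. So with its internal grading, this cohomology categorifies the reduced Reshetikhin--Turaev invariant of colour $V(\lambda)$. We do not compare it with the homology defined using one red strand labelled $\lambda$.
\end{remark}

\begin{theorem}\label{thm:reduced}
There is a unique integer $\sigma_\lambda(\mathcal{K})$ such that
\[
Z_\lambda(\mathcal{K})\cong\kk[-\sigma_\lambda(\mathcal{K})]\oplus Z',
\]
where $Z'$ is a sum of shifted cones of powers of $a$. In particular, there is a spectral sequence from $H^*(Z_\lambda(\mathcal{K}))$ to a one-dimensional space in degree $\sigma_\lambda(\mathcal{K})$.
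\end{theorem}

\begin{proof}
The cable has no closed components, so it has exactly one state with boundary tuples $(\lambda_1,\dots,\lambda_n)$. By Proposition~\ref{prop:states}, $\Hom^*(\kk,Z_\lambda(\mathcal{K}))$ has rank one. The decomposition follows from the classification of objects in $\mathcal{C}(\kk)$. The integer $\sigma_\lambda(\mathcal{K})$ is the least degree of a non-torsion class in this module.
\end{proof}

\begin{theorem}\label{thm:s}
Let $\mf{g}$ be simple and simply-laced, and let $\lambda$ be a non-zero sum of minuscule weights. Then $s_\lambda=\sigma_\lambda/d_\lambda$ is a slice-torus invariant with values in $\frac{2}{d_\lambda}\mathbb{Z}$. More precisely:
\begin{enumerate}
\item $s_\lambda(\mathcal{K}\#\mathcal{K}')=s_\lambda(\mathcal{K})+s_\lambda(\mathcal{K}')$.
\item If $\mathcal{K}_0$ and $\mathcal{K}_1$ are joined by a smooth connected oriented cobordism of genus $g$ in $S^3\times[0,1]$, then $|s_\lambda(\mathcal{K}_0)-s_\lambda(\mathcal{K}_1)|\leq2g$. In particular, $|s_\lambda|\leq2g_4$.
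\item If $\mathcal{K}$ is the closure of a positive braid with $m$ strands and $w$ crossings, then $s_\lambda(\mathcal{K})=w-m+1=2g_4(\mathcal{K})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Insert the decompositions of Theorem~\ref{thm:reduced} into \eqref{eq:sum}. Every summand except $\kk[-\sigma_\lambda(\mathcal{K})-\sigma_\lambda(\mathcal{K}')]$ has a factor of rank zero. It therefore has rank zero by Proposition~\ref{prop:matrix}(1).

(2) Choose an arc in the cobordism from $\mathcal{K}_0$ to $\mathcal{K}_1$, isotope it to be vertical, and remove a neighbourhood of it. This leaves a connected cobordism of long knots. Its normal bundle has a trivialization extending the product trivialization near the endpoints. So $n$ parallel copies form a coloured cobordism $\Sigma$ between cables of the two long knots.

Counting Euler characteristic gives $e_p=2g$ for each colour. Each component of $\Sigma$ meets the endpoints, so $\Sigma$ has exactly one state in the top block. By Proposition~\ref{prop:cob}, there is a map
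\[
Z_\lambda(\mathcal{K}_0)\to Z_\lambda(\mathcal{K}_1)[2gd_\lambda]
\]
that induces an isomorphism on $\Hom^*(\kk,-)[a^{-1}]$. It sends a non-torsion class of degree $\sigma_\lambda(\mathcal{K}_0)$ to a non-torsion class. Hence $\sigma_\lambda(\mathcal{K}_1)\leq\sigma_\lambda(\mathcal{K}_0)+2gd_\lambda$, and the reversed cobordism gives the opposite bound.

The unknot has $\sigma_\lambda=0$, which gives the bound on $g_4$. Every knot is cobordant to the unknot, and both $a$ and the cobordism map have even degree. So $\sigma_\lambda$ is always even.

(3) Present the long knot by closing the last $m-1$ strands of the braid, and use the blackboard cable. Let $X$ be the result of applying all the cups to the top block $\kk$. It is an ordinary module, since cups are exact. Let $B$ be the functor of the cabled braid, without the normalizing shift. There are $m-1$ caps of each colour, and $w_p=w$ for each $p$. By Theorem~\ref{thm:tangle}(3), lifted to $\Bim$, we have
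\[
\Hom^i\big(\kk,Z_\lambda(\mathcal{K})\big)\cong\Hom^{\,i-d_\lambda(w-m+1)}(X,BX).
\]

The functor $B$ is a composite of functors $\BB_j^{-1}$. Each is right adjoint to a derived tensor product with an ordinary bimodule, so it is left exact. Thus $BX$ has cohomology in non-negative degrees, and $\Hom^k(X,BX)=0$ for $k<0$. This gives $s_\lambda(\mathcal{K})\geq w-m+1$.

Seifert's algorithm produces a surface with $2g=w-m+1$. With (2) we obtain
\[
w-m+1\leq s_\lambda(\mathcal{K})\leq2g_4(\mathcal{K})\leq w-m+1 .
\]

By (1) and the case $g=0$ of (2), $s_\lambda$ is a concordance homomorphism. Positive torus knots are closures of positive braids, so it is a slice-torus invariant.
\end{proof}

\begin{corollary}
If $\mathcal{K}$ is the closure of any braid with $m$ strands and writhe $w$, then $s_\lambda(\mathcal{K})\geq w-m+1$. If $\mathcal{K}$ is quasipositive, then $s_\lambda(\mathcal{K})=2g_4(\mathcal{K})$. If $\mathcal{K}$ is alternating, then $s_\lambda(\mathcal{K})$ equals Rasmussen's invariant.
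\end{corollary}

\begin{proof}
All three statements hold for every slice-torus invariant \cite{Liv,Lew}.
\end{proof}

\end{document}
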